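# Intersection cohomology of secant varieties of smooth projective varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a product formula for the intersection cohomology of all higher secant varieties of a smooth projective variety of any dimension. For the $k$-secant variety we only assume that the embedding is $(2k-1)$-very ample. The answer is independent of the embedding and is determined by the cohomology of the variety. The formula is fully explicit whenever the Hilbert scheme of points is smooth, in particular for all secant varieties of surfaces. We also factor the local intersection cohomology at every point into a global term and punctual terms, and we compute the Fourier transform of the intersection complex of a secant cone.

## Introduction

Let $X\subseteq\mathbb P^r$ be a smooth complex projective variety of dimension $n\ge1$, embedded by the complete linear system of a line bundle $L$. The $k$-secant variety $\sigma_k$ is the closure of the union of the spans of $k$ points of $X$.

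The singularities of $\sigma_k$ are best understood when the Hilbert scheme $X^{[k]}$ is smooth, that is, when $n\le2$ or $k\le3$. Extending work of Ullery, Chou–Song and Ein–Niu–Park, Choi, Lacini, Park and Sheridan [CLPS] proved that $\sigma_k$ is then normal and Du Bois for sufficiently positive $L$. They also showed that in general $\sigma_k$ inherits the singularities of the smoothable Gorenstein locus of $X^{[k]}$.

Less is known about the topology. Brogan [Bro] computed the intersection cohomology of $\sigma_k$ for curves. Chen, Dirks, Olano and Raychaudhury [CDOR] developed its Hodge theory for curves and for $k=2$. We know of no earlier computation for general $X$ with $n\ge2$ and $k\ge3$. Our first result covers every $n$ and $k$.

Let $K$ be the Grothendieck ring of polarizable rational Hodge structures. Put $\mathbb L=[\mathbb Q(-1)]$ and $[X]=\sum(-1)^i[H^i(X)]$, and let $\operatorname{Exp}$ be the plethystic exponential. If $x\in K$ has weight components $x_w$, set
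$$p_c(x)=\sum_{w<c}\bigl(x_w-\mathbb L^{\,w-c}x_{2c-w}\bigr).$$
For example, $p_{n+1}([X])$ is the class of the primitive cohomology of $X$. Write $IH_{\rm prim}(\sigma_j)$ for the cokernel of the hyperplane class on $IH^*(\sigma_j)$. By purity and hard Lefschetz, its class in $K$ determines every Hodge structure $IH^i(\sigma_j)$.

**Theorem A (Product Theorem).** *There are classes $v_{n,m}\in K$, depending only on $n$ and $m$, such that whenever $L$ is $(2k-1)$-very ample,*
$$1+\sum_{j=1}^k[IH_{\rm prim}(\sigma_j)]\,t^j\;\equiv\;P_X(t):=\operatorname{Exp}\Bigl(\sum_{m\ge1}p_{m(n+1)}\bigl([X]\,v_{n,m}\bigr)t^m\Bigr)\pmod{t^{k+1}}.$$
*In particular, the Hodge structures $IH^i(\sigma_k)$ depend only on $k$ and the Hodge structure $H^*(X)$. Moreover:*

- *$v_{n,1}=1$, and $v_{1,m}=0$ for $m\ge2$;*
- *$v_{n,m}=\mathbb L^{m-1}$ if $n=2$, and also if $n\ge2$ and $m\le3$.*

For $n=1$ this recovers Brogan's computation. For $n=2$ it gives a counterpart of Göttsche's formula [Göt].

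**Corollary B (Surfaces).** *Let $X$ be a surface with Betti numbers $b_i$, and let $L$ be $(2k-1)$-very ample. Then $\dim IH^i_{\rm prim}(\sigma_k)$ is the coefficient of $z^it^k$ in*
$$\frac{(1-z^2t)(1-z^4t)(1-z^6t^2)}{(1+z^3t)^{b_1}}\prod_{m\ge1}\frac{(1+z^{2m-1}t^m)^{b_1}(1+z^{2m+1}t^m)^{b_1}}{(1-z^{2m-2}t^m)(1-z^{2m}t^m)^{b_2}(1-z^{2m+2}t^m)}.$$

For $X=\mathbb P^2$, the even intersection Betti numbers are $1,2,3,3,2,1$ for $\sigma_2$ and $1,2,4,5,6,5,4,2,1$ for $\sigma_3$. The hypothesis cannot be lowered to $(2k-2)$-very ampleness: the formula fails for $\mathcal O_{\mathbb P^2}(2)$ and $k=2$.

The next result separates the influence of $X$ on a singular point from that of the Hilbert scheme. Let $\mathcal I_W$ denote the intersection complex of $W$, normalized to equal $\mathbb Q$ on the smooth locus.

**Theorem C (Local Factorization).** *Let $L$ be $(2k-1)$-very ample and $y\in\sigma_k$. Let $\xi_1,\dots,\xi_s$ be the connected components of the smallest subscheme of $X$ whose span contains $y$. Then*
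$$\sum_{j=1}^k[(\mathcal I_{\sigma_j})_y]\,t^j\equiv P_X(t)\prod_{i=1}^sR_{n,\xi_i}(t)\pmod{t^{k+1}},$$
*where $R_{n,\xi}\in K[[t]]$ depends only on $n$ and the isomorphism class of $\xi$. For a reduced point on a surface, $R=1-\prod_{m\ge1}(1-\mathbb L^{m-1}t^m)$.*

For surfaces we determine the whole decomposition theorem for the secant bundle resolution $\alpha\colon B^k\to\sigma_k$ of [CLPS]. Only secant varieties occur as supports, and all local systems are trivial.

**Theorem D (Decomposition Theorem).** *If $n=2$ and $L$ is $(2k-1)$-very ample, then*
$$R\alpha_*\mathbb Q_{B^k}\cong\bigoplus_{j=1}^k\mathcal I_{\sigma_j}\otimes\mathbf M_{k-j},\qquad \mathbf M_m=\bigoplus_{a+b+c+2e=m}\bigl(\wedge^cH^3(X)\bigr)(-a-2b-3e),$$
*where each summand of $\mathbf M_m$ sits in the degree equal to its weight.*

Finally, put $V=H^0(X,L)$. Let $\mathbb V$ be the local system of vanishing cohomology over the open set of sections with smooth zero scheme. Let $\mathbb V_k$ be the kernel of contraction with the intersection form, in $\wedge^k\mathbb V$ for $n$ even and in $S^k\mathbb V$ for $n$ odd.

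**Theorem E (Duality Theorem).** *Let $n\ge2$ and let $L$ be sufficiently positive relative to $k$. The Fourier transform of the intersection complex of the affine cone over $\sigma_k$ is the intermediate extension of $\mathbb V_k$ to $V$.*

We do not compute $v_{n,m}$ when $n\ge3$ and $m\ge4$. In that range Theorem A reduces the problem for all $X$ to one stalk attached to $\mathbb A^n$ for each $m$, but it does not give numerical values.

We now outline the proof. In place of a resolution we use the abstract secant variety, which lies over the symmetric product of $X$. Its singularities are uncontrolled, but it splits as a product wherever a cycle splits into disjoint parts. Hence the stalks of the direct image of its intersection complex are products of one global series and of punctual series. The punctual series satisfy the support inequalities of an intersection complex automatically. Only the global series can violate them, so it alone determines the decomposition theorem.

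Recovering intersection complexes from symmetry and weight bounds goes back to Kazhdan and Lusztig [KL]. It is combined with factorization in other settings in [BFGM] and [Saw]. The exponential form of Proposition 2.4 is modeled on Cheah's formula for Hilbert schemes [Che].

In §1 we collect facts on Hodge modules. In §2 we establish the factorization, and in §3 we prove a decomposition theorem in all dimensions. Results A–D are deduced in §4, Theorem E is proved in §5, and §6 lists questions.

## Notation and Conventions

1. We fix $k$ and assume that $L$ is $(2k-1)$-very ample: $V\to H^0(L|_\xi)$ is onto for every $\xi$ of length at most $2k$. We put $d=n+1$. Series involving secant varieties are read modulo $t^{k+1}$.
2. $X^{(m)}$ is the symmetric product, $X^{[m]}_{\rm sm}$ is the smoothable component of the Hilbert scheme, and $h\colon X^{[m]}_{\rm sm}\to X^{(m)}$ is the Hilbert–Chow morphism.
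3. A complex of mixed Hodge structures has a class in $K$, the alternating sum of the weight-graded pieces of its cohomology. For a variety $U$ we put $[U]=[H^*_c(U)]$.
4. $\operatorname{Exp}\colon tK[[t]]\to1+tK[[t]]$ is the continuous group isomorphism with $\operatorname{Exp}([H]t^m)=\sum_a[S^aH]t^{am}$. Its inverse is $\operatorname{Log}$.
5. In §§1–4 all complexes are complexes of mixed Hodge modules [Sa1, Sa2]. The complex $\mathcal I_W$ is pure of weight $0$, and we extend it by zero to any ambient variety.

## 1. Preliminaries on Hodge modules

### 1.1. Classes at a generic point

For an irreducible variety $Y$, let $K_Y$ be the Grothendieck ring of polarizable variations of Hodge structure defined on some dense open subset of $Y$. It is graded by weight and has the simple variations as a basis. The constant variations form the subring $K$.

Let $A$ be a complex on a variety containing $Y$. Its cohomology sheaves are variations of mixed Hodge structure on a dense open subset of $Y$, and their alternating sum is a class $[A]_Y\in K_Y$. This class is additive in triangles and multiplicative in tensor products.

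The map $x\mapsto\bar x=\sum_w\mathbb L^{-w}x_w$ is a ring involution of $K_Y$. Call $x$ *$c$-symmetric* if $x=\mathbb L^c\bar x$, that is, if $x_{c+i}=\mathbb L^ix_{c-i}$ for all $i$. Such an element is determined by its components of weight at least $c$, and these can be prescribed freely. This proves the following.

**Lemma 1.1.** *Each $x\in K_Y$ is uniquely the sum of a $c$-symmetric element $s_c(x)$ and an element of weights less than $c$. The latter is $p_c(x)$.*

### 1.2. Intersection complexes

We use the following standard facts [BBD, Sa1, Sa2]. Let $W$ be irreducible.

**(I1)** If $Y\subsetneq W$ is irreducible of codimension $c$, then $[\mathcal I_W]_Y$ has weights less than $c$. Indeed, generically on $Y$ the sheaf $\mathcal H^i\mathcal I_W$ vanishes for $i\ge c$ and has weights at most $i$. In particular, if $\dim W>0$, every stalk has weights less than $\dim W$.

**(I2)** If $g\colon W'\to W$ is projective and birational, then
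$$Rg_*\mathcal I_{W'}\cong\mathcal I_W\oplus\bigoplus_{Y\subsetneq W}A_Y,$$
where $A_Y$ is a sum of shifted pure Hodge modules with strict support $Y$. Generically on $Y$, the sheaf $\mathcal H^iA_Y$ is pure of weight $i$. Hence $A_Y$ is determined up to isomorphism by $[A_Y]_Y$. By relative hard Lefschetz, $[A_Y]_Y$ is $(\operatorname{codim}Y)$-symmetric. If $g$ is finite, all $A_Y$ vanish.

**(I3)** If $W$ is the affine cone over a projective variety $\sigma$, then the stalk of $\mathcal I_W$ at the vertex is $IH_{\rm prim}(\sigma)$.

### 1.3. Power series

Call $F=1+\sum_{m\ge1}F_mt^m\in K_Y[[t]]$ *small* if each $F_m$ has weights less than $dm$. Call it *symmetric* if each $F_m$ is $dm$-symmetric. Small series form a multiplicative group.

**Lemma 1.2.** *For any $x_m\in K$, the series $\operatorname{Exp}(\sum p_{dm}(x_m)t^m)$ is small and the series $\operatorname{Exp}(\sum s_{dm}(x_m)t^m)$ is symmetric.*

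*Proof.* If $H$ has weight $w$, then $S^aH$ has weight $aw$, which gives the first claim. Also $S^a(H(i))=(S^aH)(ai)$, so $\operatorname{Exp}$ commutes with $F(t)\mapsto\bar F(\mathbb L^dt)$. This gives the second. ∎

## 2. Secant cones and abstract secant cones

### 2.1. Definitions

For a subscheme $\xi\subseteq X$ of length at most $2k$, put $\langle\xi\rangle=H^0(L|_\xi)^*\subseteq V^*$. The following fact also underlies the Embedding Theorem of [CLPS].

**Lemma 2.1.** *If the lengths of $\xi$ and $\eta$ add up to at most $2k$, then $\langle\xi\rangle\cap\langle\eta\rangle=\langle\xi\cap\eta\rangle$.*

*Proof.* Twist $0\to\mathcal O_{\xi\cup\eta}\to\mathcal O_\xi\oplus\mathcal O_\eta\to\mathcal O_{\xi\cap\eta}\to0$ by $L$ and dualize the global sections. Then use that $H^0(L|_{\xi\cup\eta})^*$ injects into $V^*$. ∎

Thus, if $\phi\in V^*$ lies in the span of a scheme of length at most $k$, there is a smallest such scheme $\xi_\phi$, and it is contained in all the others.

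For $m\le k$, consider the vector bundle
$$T_m=\{(\eta,\phi)\in X^{[m]}_{\rm sm}\times V^*:\phi\in\langle\eta\rangle\}.$$
Let $\Gamma_m\subseteq X^{(m)}\times V^*$ and $C_m\subseteq V^*$ be its images. Then $C_m$ is the cone over $\sigma_m$, and $C_0=\{0\}$. The morphisms
$$T_m\longrightarrow\Gamma_m\xrightarrow{\ \nu_m\ }C_m$$
are projective, and they are birational by Lemma 2.1. All three varieties have dimension $dm$. We put
$$\mathcal J_m=\mathcal I_{\Gamma_m},\qquad\mathcal E_m=\mathcal J_m|_{X^{(m)}\times\{0\}}.$$

### 2.2. Factorization

Let $a+b\le k$, and let $W\subseteq X^{(a)}\times X^{(b)}$ be the open set of pairs of disjoint cycles. Addition $u\colon W\to X^{(a+b)}$ is étale.

**Lemma 2.2.** *The morphism*
$$\theta\colon(\Gamma_a\times\Gamma_b)|_W\to W\times_{X^{(a+b)}}\Gamma_{a+b},\qquad\bigl((c',\phi'),(c'',\phi'')\bigr)\mapsto(c',c'',\phi'+\phi'')$$
*is finite and bijective. Consequently*
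$$(u\times\mathrm{id})^*\mathcal J_{a+b}\cong\theta_*\bigl((\mathcal J_a\boxtimes\mathcal J_b)|_W\bigr),\qquad u^*\mathcal E_{a+b}\cong(\mathcal E_a\boxtimes\mathcal E_b)|_W.$$

*Proof.* A disjoint union is smoothable exactly when both parts are. So $(T_a\times T_b)|_W\cong W\times_{X^{(a+b)}}T_{a+b}$. This variety maps properly onto both the source and the target of $\theta$, so $\theta$ is proper and surjective.

Suppose that $\phi'+\phi''=\psi'+\psi''$ over the same pair $(c',c'')$. Then $\phi'-\psi'=\psi''-\phi''$ lies in the spans of two disjoint schemes of lengths at most $2a$ and $2b$. It vanishes by Lemma 2.1, so $\theta$ is injective.

Thus $\theta$ is finite and birational, and (I2) gives the first isomorphism. The second is its restriction to $\phi=0$. ∎

The first isomorphism extends the identity on a dense open set. These isomorphisms are therefore compatible with iteration and with permutation of the factors; see [MSS] for the symmetric group action on external products.

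### 2.3. The local model

Let $E_{m,L}$ be the tautological bundle on $X^{[m]}_{\rm sm}$. The Stein factorization of $T_m\to\Gamma_m$ is
$$\widehat\Gamma_m=\operatorname{Spec}_{X^{(m)}}h_*\operatorname{Sym}E_{m,L}.$$
This variety is defined for any smooth quasi-projective variety with a line bundle. Since $h_*\mathcal O=\mathcal O_{X^{(m)}}$, it is a cone over $X^{(m)}$ with a vertex section.

For $(\mathbb A^n,\mathcal O)$, let $\mathbf e_m$ be the stalk of $\mathcal I_{\widehat\Gamma_m}$ at the vertex over the cycle $m\cdot0$. We define the classes of Theorem A by
$$e(t):=1+\sum_{m\ge1}[\mathbf e_m]t^m=\operatorname{Exp}\Bigl(\sum_{m\ge1}v_{n,m}t^m\Bigr).$$

**Lemma 2.3.** *Zariski locally on $X$, the pullback of $\mathcal E_m$ along $x\mapsto mx$ is the constant complex $\mathbf e_m$.*

*Proof.* The map $\widehat\Gamma_m\to\Gamma_m$ is finite and birational, and the preimage of $X^{(m)}\times\{0\}$ is the vertex section. So $\mathcal E_m$ is the restriction of $\mathcal I_{\widehat\Gamma_m}$ to that section.

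Choose an open $U\subseteq X$, an étale map $U\to\mathbb A^n$, and a trivialization of $L|_U$. The cycles on whose support the chart is injective form an open subset of $U^{(m)}$, étale over $(\mathbb A^n)^{(m)}$. Over this subset the Hilbert scheme and its tautological bundle are pulled back from $\mathbb A^n$. By flat base change, so is $\widehat\Gamma_m$. For $\mathbb A^n$, the center of mass and translations split off a factor $\mathbb A^n$, and the claim follows. ∎

**Proposition 2.4.** *We have*
$$Z(t):=\sum_m[H^*(X^{(m)},\mathcal E_m)]\,t^m=\operatorname{Exp}\Bigl([X]\sum_{m\ge1}v_{n,m}t^m\Bigr).$$

*Proof.* For a locally closed $U\subseteq X$, put $Z_U=\sum_m[H_c^*(U^{(m)},\mathcal E_m)]t^m$. By Lemma 2.2, this series is multiplicative over stratifications of $U$. So it suffices to prove $Z_U=\operatorname{Exp}([U]\operatorname{Log}e)$ when $U$ lies in a chart as in Lemma 2.3.

Let $F(U,s)$ be the space of $s$ distinct ordered points of $U$, and put $\mathbf e=\bigoplus_{m\ge1}\mathbf e_mt^m$. Stratify the symmetric products by multiplicities. Lemmas 2.2 and 2.3 give
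$$Z_U=\sum_{s\ge0}\Bigl[\bigl(H^*_c(F(U,s))\otimes\mathbf e^{\otimes s}\bigr)^{\mathfrak S_s}\Bigr].$$
Getzler's formula for configuration spaces [Get] says that this sum equals $\operatorname{Exp}([U]\operatorname{Log}(1+[\mathbf e]))$. ∎

By Lemma 1.2 we obtain
$$Z=M\cdot P_X,\qquad M=\sum_mM_mt^m:=\operatorname{Exp}\Bigl(\sum_{m\ge1}s_{dm}([X]v_{n,m})t^m\Bigr),\tag{2.1}$$
with $M$ symmetric and $P_X$ small.

## 3. The decomposition theorem for secant cones

Let $Y\subseteq C_k$ be an irreducible closed subvariety. For $\phi\in Y$, let $S_\phi$ be the support of $\xi_\phi$. The set of pairs $(x,\phi)$ with $x\in S_\phi$ is constructible. So, over a dense open subset $Y^\circ$, it is closed in $X\times Y^\circ$ and finite over $Y^\circ$. We shrink $Y^\circ$ freely below. Put
$$F_a=\{(c,\phi)\in X^{(a)}\times Y^\circ:\operatorname{Supp}c\subseteq S_\phi\},$$
$$O_b=\{(c,\phi)\in X^{(b)}\times Y^\circ:\operatorname{Supp}c\cap S_\phi=\emptyset\}.$$
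The variety $F_a$ is finite over $Y^\circ$. Writing $\pi$ for each projection to $Y^\circ$, we define
$$D=\sum_a[R\pi_!(\mathcal J_a|_{F_a})]_Y\,t^a,\quad B=\sum_a[R\pi_!(\mathcal E_a|_{F_a})]_Y\,t^a,\quad G=\sum_b[R\pi_!(\mathcal E_b|_{O_b})]_Y\,t^b,$$
where $\mathcal E_a$ and $\mathcal E_b$ are pulled back from the symmetric products. Finally, put
$$Q^Y=\sum_jQ^Y_jt^j=P_X\cdot D/B.$$

**Proposition 3.1.** *The following hold.*

1. *$\sum_j[R\nu_{j*}\mathcal J_j]_Y\,t^j=M\cdot Q^Y$.*
2. *$Q^Y_j=0$ if $Y\not\subseteq C_j$, and $Q_j^Y=1$ if $Y=C_j$.*
3. *If $Y\subsetneq C_j$, then $Q^Y_j$ has weights less than $dj-\dim Y$.*

*Proof.* (1) Splitting a cycle into its parts on and off $S_\phi$ gives a bijective morphism
$$\coprod_{a+b=j}F_a\times_{Y^\circ}O_b\longrightarrow X^{(j)}\times Y^\circ.$$
Take a point $(c',c'',\phi)$ of the source. Suppose that $\phi=\phi'+\phi''$, where $\phi'\in\langle\eta'\rangle$, $\phi''\in\langle\eta''\rangle$, and $\eta',\eta''$ have cycles $c',c''$. Then $\xi_\phi\subseteq\eta'\sqcup\eta''$, and $\xi_\phi$ misses $\eta''$. Hence $\phi\in\langle\eta'\rangle$, which forces $\phi''=0$.

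By Lemma 2.2, the pullback of $\mathcal J_j$ to $F_a\times_{Y^\circ}O_b$ is therefore $\mathcal J_a\otimes\mathcal E_b$. Base change, additivity and the Künneth formula give
$$\sum_j[R\nu_{j*}\mathcal J_j]_Y\,t^j=D\cdot G.$$
Now apply the same decomposition to the pullback of $\mathcal E_j$ to $X^{(j)}\times Y^\circ$. Its direct image is constant, so $Z=B\cdot G$. Since $B$ has constant term $1$, we get $DG=ZD/B$. This equals $MQ^Y$ by (2.1).

(2) If $Y\not\subseteq C_j$, then the coefficients $D_a$ vanish for $a\le j$. If $Y=C_j$, then $D_a=0$ for $a<j$, and $D_j=1$ because $\nu_j$ is birational.

(3) The series $B$ is small by (I1), since $F_a$ is finite over $Y^\circ$. Hence $P_X/B$ is small.

After shrinking, every component of $F_a\cap\Gamma_a$ is finite étale over $Y^\circ$. Such a component is dense in $\Gamma_a$ only if $Y=C_a$. So (I1) shows that $D_a$ has weights less than $da-\dim Y$, except when $Y=C_a$ and $D_a=1$. In that case $a<j$, and $(P_X/B)_{j-a}$ has weights less than $d(j-a)$. Thus every term of $Q^Y_j=\sum_aD_a\,(P_X/B)_{j-a}$ satisfies the bound. ∎

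**Theorem 3.2.** *For $j\le k$ there is an isomorphism*
$$R\nu_{j*}\mathcal J_j\cong\bigoplus_{i=0}^j\mathcal I_{C_i}\otimes\mathbf M_{j-i},$$
*where $\mathbf M_m$ is a graded Hodge structure with class $M_m$, whose part of degree $w$ is pure of weight $w$. Moreover, $[\mathcal I_{C_j}]_Y=Q_j^Y$ for every irreducible closed $Y\subseteq C_k$.*

*Proof.* We use induction on $j$; the case $j=0$ is trivial. By Proposition 3.1(2), the last assertion holds if $Y=C_j$ or $Y\not\subseteq C_j$.

Write $R\nu_{j*}\mathcal J_j=\mathcal I_{C_j}\oplus\bigoplus A_Y$ as in (I2). For $Y\subsetneq C_j$, put $m_Y=M_{j-i}$ if $Y=C_i$ for some $i$, and $m_Y=0$ otherwise. We show by descending induction on $\dim Y$ that
$$[A_Y]_Y=m_Y,\qquad[\mathcal I_{C_j}]_Y=Q^Y_j.\tag{3.1}$$
By (I2), the first equality implies $A_Y=0$ when $Y$ is not a secant cone. When $Y=C_i$, it implies $A_Y\cong\mathcal I_{C_i}\otimes\mathbf M_{j-i}$, because a polarizable variation with constant class is constant. So (3.1) proves the theorem.

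Assume (3.1) for all subvarieties strictly containing $Y$. Taking classes at $Y$ and using Proposition 3.1(1), we find
$$[A_Y]_Y+[\mathcal I_{C_j}]_Y=\sum_{i\le j}M_{j-i}Q_i^Y-\sum_{i<j,\ C_i\supsetneq Y}M_{j-i}[\mathcal I_{C_i}]_Y.$$
By the induction on $j$ and Proposition 3.1(2), the right side equals $m_Y+Q^Y_j$.

Put $c=dj-\dim Y$. Both $[A_Y]_Y$ and $m_Y$ are $c$-symmetric. Both $[\mathcal I_{C_j}]_Y$ and $Q^Y_j$ have weights less than $c$. Lemma 1.1 now gives (3.1). ∎

## 4. Intersection cohomology of secant varieties

### 4.1. The local classes

If $n=1$ or $m=1$, then $\Gamma_m=T_m$ is smooth. Hence $v_{n,1}=1$, and $v_{1,m}=0$ for $m\ge2$.

**Proposition 4.1.** *If $n=2$, then $T_m\to\Gamma_m$ is a small resolution, and $v_{2,m}=\mathbb L^{m-1}$.*

*Proof.* The variety $T_m$ is smooth because $X^{[m]}$ is. A point of $T_m\times_{\Gamma_m}T_m$ off the diagonal consists of two schemes $\eta_1\ne\eta_2$ with the same cycle, together with $\phi\in\langle\eta_1\cap\eta_2\rangle$. The pairs $(\eta_1,\eta_2)$ form a set of dimension at most $2m$, since $h$ is semismall [Bri]. The span has dimension at most $m-1$. So the complement of the diagonal has dimension less than $3m=\dim T_m$, which is smallness.

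Therefore $\mathcal J_m$ is the direct image of $\mathbb Q_{T_m}$, and $\mathbf e_m$ is the cohomology of the punctual Hilbert scheme. By Ellingsrud and Strømme [ES], $e(t)=\prod_m(1-\mathbb L^{m-1}t^m)^{-1}$. ∎

**Proposition 4.2.** *If $n\ge2$, then $v_{n,2}=\mathbb L$ and $v_{n,3}=\mathbb L^2$.*

*Proof.* We must show that $[\mathbf e_2]=1+\mathbb L$ and $[\mathbf e_3]=1+\mathbb L+\mathbb L^2$. Write
$$[\mathbb P^{n-1}]=1+\mathbb L+N,\qquad N=\mathbb L^2+\dots+\mathbb L^{n-1}.$$
The class $N$ is $(n+1)$-symmetric, and $1+\mathbb L$ has weights less than $n+1$. So (I2) and Lemma 1.1 give the following rule.

$(*)$ *Suppose that a projective resolution of $W$ is a $\mathbb P^{n-1}$-bundle over a smooth closed subvariety $\Lambda$ of codimension $n+1$, and is bijective elsewhere. Then $\mathcal I_W$ has class $1+\mathbb L$ along $\Lambda$ and class $1$ elsewhere.*

Let $\Lambda_m=\{(mx,\phi):x\in X,\ \phi\in\langle x\rangle\}\subseteq\Gamma_m$. It is smooth of dimension $n+1$. Applying $(*)$ to $T_2\to\Gamma_2$ and $\Lambda_2$ gives $[\mathbf e_2]=1+\mathbb L$.

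For $m=3$, let $W\subseteq\Gamma_3$ be the closure of $\{(2x+y,\phi):x\ne y,\ \phi\in\langle x,y\rangle\}$. It has codimension $n+1$. It is resolved by the pullback of $T_2$ to $\operatorname{Bl}_\Delta(X\times X)$, and $(*)$ applies with $\Lambda=\Lambda_3$.

The map $T_3\to\Gamma_3$ is bijective off $W$. It is a $\mathbb P^{n-1}$-bundle over each of the two strata $x\ne y$ and $x=y$ of $W\setminus\Lambda_3$. On the second stratum, $\xi_\phi$ has length $2$ and the fiber is $\mathbb P(I_{\xi_\phi}/\mathfrak m_xI_{\xi_\phi})$. So the direct image of $\mathbb Q_{T_3}$ contains $\mathcal I_W$ with multiplicity $N$, and all other proper supports lie in $\Lambda_3$.

Over $\Lambda_3$, the fiber is the union of $\operatorname{Gr}(2,n)$ and an $\mathbb A^{n-1}$-bundle over $\mathbb P^{n-1}$. Its class is the Gaussian binomial $\binom{n+1}2_{\mathbb L}$. Removing the contribution of $W$ leaves
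$$\binom{n+1}2_{\mathbb L}-(1+\mathbb L)N=1+\mathbb L+\mathbb L^2+\mathbb L^4\binom{n-1}2_{\mathbb L},$$
by the $q$-Vandermonde identity. The last term is $(2n+2)$-symmetric, and $2n+2$ is the codimension of $\Lambda_3$. So it is the class of a constant summand supported on $\Lambda_3$. The remainder $1+\mathbb L+\mathbb L^2$ has weights less than $2n+2$. Hence there are no smaller supports, and the remainder is $[\mathbf e_3]$. ∎

### 4.2. Proofs of the main results

*Proof of Theorem A.* Take $Y=\{0\}$ in Theorem 3.2. Then $S_0$ is empty, so $D=B=1$ and $Q^Y=P_X$. Now apply (I3) and §4.1. ∎

*Proof of Corollary B and Theorem D.* For $n=2$, the class $[X]\mathbb L^{m-1}$ has weights at most $2m+2$. Its $3m$-symmetric part is $\mathbb L-[H^3(X)]+\mathbb L^2$ for $m=1$, is $\mathbb L^3$ for $m=2$, and vanishes for $m\ge3$. Hence
$$M=\operatorname{Exp}\bigl((\mathbb L-[H^3(X)]+\mathbb L^2)t+\mathbb L^3t^2\bigr).$$
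Specialize $P_X=Z/M$ by $[H]\mapsto(-z)^w\dim H$ for $H$ of weight $w$. This gives Corollary B.

By Proposition 4.1, $R\nu_{k*}\mathcal J_k$ is the direct image of $\mathbb Q_{T_k}$. Away from the vertex, $T_k\to C_k$ is the pullback of $\alpha$ along a Zariski locally trivial $\mathbb C^*$-bundle. So Theorem 3.2 gives Theorem D. ∎

*Proof of Theorem C.* Let $\phi$ lift $y$, and take $Y=\{\phi\}$ in Theorem 3.2. Let $x_i$ be the support of $\xi_i$, and write $\phi=\sum\phi_i$ with $\phi_i\in\langle\xi_i\rangle$. Lemmas 2.2 and 2.3 give
$$B=e(t)^s,\qquad D=\prod_iD^{(i)},\qquad D^{(i)}=\sum_a[(\mathcal J_a)_{(ax_i,\phi_i)}]\,t^a.$$
So the formula holds with $R_{n,\xi_i}=D^{(i)}/e$.

As in Lemma 2.3, $D^{(i)}$ can be computed on $\widehat\Gamma_a$ for $\mathbb A^n$, using an étale chart and a trivialization of $L$. The chart can be chosen to extend any given embedding $\xi_i\subseteq\mathbb A^n$. By minimality of $\xi_i$, the functional $\phi_i$ generates $H^0(L|_{\xi_i})^*$ as an $\mathcal O_{\xi_i}$-module. Any two generators differ by a unit, which can be absorbed into the trivialization. Thus $D^{(i)}$ depends only on $n$ and $\xi_i$.

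For a reduced point on a surface, Proposition 4.1 gives $D^{(i)}=e-1$. ∎

## 5. The Fourier transform of a secant cone

In this section sheaves have complex coefficients, and $IC$ denotes the perverse intersection complex. For a monodromic constructible complex $A$ on $V^*$, its Fourier–Sato transform is
$$\mathcal FA=R\operatorname{pr}_{V!}\bigl(\operatorname{pr}_{V^*}^*A|_{\{\operatorname{Re}\phi(f)\le0\}}\bigr)[\dim V].$$
This functor is an equivalence and is exact for the perverse t-structure. It preserves singular supports under $T^*V^*\cong T^*V$. See [Bry] and [KS, 3.7.9, 5.5.5, 10.3.18].

We take $L$ positive enough to separate jets of high order at any $k$ points. By Bertini's theorem and finite determinacy, we can then prescribe the singularities used below on a member of $|L|$ that is smooth elsewhere.

**Lemma 5.1.** *The local system $\mathbb V_k$ is irreducible.*

*Proof.* By Deligne [Del, §4.4], the monodromy on $\mathbb V$ is Zariski dense in the symplectic group for $n$ even. For $n$ odd it is either Zariski dense in the orthogonal group or finite.

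If it were finite, the intersection form would be definite, since $\mathbb V$ is absolutely irreducible. But $\mathbb V$ contains the Milnor lattice of $x_1^2+x_2^3+x_3^7+x_4^2+\dots+x_n^2$, which is nondegenerate and indefinite. So the monodromy is dense in both cases.

The rank of $\mathbb V$ is at least $2k$, as the proof of the next lemma shows. The traceless powers $\mathbb V_k$ are therefore nonzero irreducible representations. ∎

**Lemma 5.2.** *For distinct $x_1,\dots,x_k\in X$, there is $f\in V$ such that the singular support of $IC(V,\mathbb V_k)$ contains $\{f\}\times\langle x_1,\dots,x_k\rangle$.*

*Proof.* Choose a section whose only singularities are $A_2$ points at the $x_i$. Their Milnor lattices are nondegenerate, so they give mutually orthogonal nondegenerate planes $H_i\subseteq\mathbb V$. Perturb the section to a section $f$ with a node at each $x_i$ and no other singularity.

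Near $f$, the discriminant is $t_1\cdots t_k=0$, where $t_i$ is the critical value near $x_i$ and $dt_i$ spans $\langle x_i\rangle$. By the Picard–Lefschetz formula, the monodromy around $t_i=0$ acts nontrivially on $H_i$ and trivially on $H_i^\perp$.

The product $H_1\otimes\dots\otimes H_k$ is traceless, so it lies in $\mathbb V_k$. It is a direct summand for the product of the isometry groups of the $H_i$, which is reductive and contains the local monodromy. So near $f$, the sheaf $IC(V,\mathbb V_k)$ has a direct summand pulled back from $IC(H_1)\boxtimes\dots\boxtimes IC(H_k)$ on the polydisc with coordinates $t_i$.

No factor is locally constant at the origin. The singular support of the product therefore contains the span of $dt_1,\dots,dt_k$. ∎

*Proof of Theorem E.* Let $\mu\colon\Gamma_1^k\to V^*$ be the sum map, and put $A=(R\mu_!\mathbb C)^{\mathfrak S_k}$. The complex $A$ is supported on $C_k$. By Lemma 2.1 it is the constant sheaf on a dense open subset of $C_k$. So $IC(C_k)$ is the only composition factor of its perverse cohomology with support $C_k$.

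The variety $\Gamma_1^k$ is a vector bundle over $X^k$. In its fiber over $(x_1,\dots,x_k)$, the condition $\operatorname{Re}\sum\phi_i(f)\le0$ defines a closed half-space, unless $f$ vanishes at every $x_i$. A closed half-space has no compactly supported cohomology. So, up to shift, $\mathcal FA$ is the direct image of the constant sheaf on the $k$-th relative symmetric product of the universal hypersurface.

Generically, the cohomology of $\mathc FA$ is thus the graded $k$-th symmetric power of $H^*(\{f=0\})$, which contains $\mathbb V_k$. By Lemma 5.1, $\mathcal F^{-1}IC(V,\mathbb V_k)$ is a composition factor of the perverse cohomology of $A$. By Lemma 5.2 its support contains every span $\langle x_1,\dots,x_k\rangle$, so its support is $C_k$. Hence it is $IC(C_k)$. ∎

## 6. Questions

**Question 6.1.** What are the classes $v_{n,m}$ for $n\ge3$ and $m\ge4$? Are they polynomials in $\mathbb L$ when $n=3$, where the Gorenstein locus of $X^{[m]}$ is smooth?

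**Question 6.2.** For a surface and a complete intersection $\xi$, the series $R_{2,\xi}$ is computed by the punctual schemes containing $\xi$. Is there a formula for it in terms of the two equations of $\xi$?

## References

- [BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).
- [BFGM] A. Braverman, M. Finkelberg, D. Gaitsgory, I. Mirković, *Intersection cohomology of Drinfeld's compactifications*, Selecta Math. 8 (2002).
- [Bri] J. Briançon, *Description de $\mathrm{Hilb}^n\mathbb C\{x,y\}$*, Invent. Math. 41 (1977).
- [Bro] D. Brogan, *Invariants of the singularities of secant varieties of curves*, preprint (2024).
- [Bry] J.-L. Brylinski, *Transformations canoniques, dualité projective, théorie de Lefschetz, transformations de Fourier et sommes trigonométriques*, Astérisque 140–141 (1986).
- [CDOR] Q. Chen, B. Dirks, S. Olano, D. Raychaudhury, *Hodge theory of secant varieties*, arXiv:2602.04038.
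- [Che] J. Cheah, *On the cohomology of Hilbert schemes of points*, J. Algebraic Geom. 5 (1996).
- [CLPS] D. Choi, J. Lacini, J. Park, J. Sheridan, *Singularities and syzygies of secant varieties of smooth projective varieties*, arXiv:2502.19703.
- [Del] P. Deligne, *La conjecture de Weil II*, Publ. Math. IHÉS 52 (1980).
- [ES] G. Ellingsrud, S. A. Strømme, *On the homology of the Hilbert scheme of points in the plane*, Invent. Math. 87 (1987).
- [Get] E. Getzler, *Resolving mixed Hodge modules on configuration spaces*, Duke Math. J. 96 (1999).
- [Göt] L. Göttsche, *The Betti numbers of the Hilbert scheme of points on a smooth projective surface*, Math. Ann. 286 (1990).
- [KL] D. Kazhdan, G. Lusztig, *Schubert varieties and Poincaré duality*, Proc. Sympos. Pure Math. 36 (1980).
- [KS] M. Kashiwara, P. Schapira, *Sheaves on manifolds*, Springer, 1990.
- [MSS] L. Maxim, M. Saito, J. Schürmann, *Symmetric products of mixed Hodge modules*, J. Math. Pures Appl. 96 (2011).
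- [Sa1] M. Saito, *Modules de Hodge polarisables*, Publ. RIMS 24 (1988).
- [Sa2] M. Saito, *Mixed Hodge modules*, Publ. RIMS 26 (1990).
- [Saw] W. Sawin, *General multiple Dirichlet series from perverse sheaves*, J. Number Theory 262 (2024).
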